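# Probing the Light Scalar Mediator below the CONUS+ Limit with Relic Right-Handed Neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

The CONUS+ measurement of Coherent Elastic Neutrino-Nucleus Scattering (CE$\nu$NS) was reported to give the leading limit on a scalar mediator heavier than 6 MeV. That limit constrains $g_\phi$, the geometric mean of the neutrino and matter couplings. We derive a stronger limit in the same model, valid for every ratio of the two couplings. It assumes that the right-handed neutrinos are new light states and that the Universe expanded in the standard way from a temperature of 10 MeV. For three neutrino flavors, $N_{\rm eff}<3.2$ gives $g_\phi<2.7$, $2.2$ and $2.6\times10^{-7}$ at masses of 6, 10 and 30 MeV. These values lie about an order of magnitude or more below the reach of CONUS+ Run 2. We also treat a single flavor and masses up to 100 MeV. The result excludes couplings for which supernova cooling bounds fail because the right-handed neutrinos are trapped.

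## I. Introduction

CE$\nu$NS is a sensitive test of scalar neutrino interactions, since the scalar charges of the nucleons are large and add coherently. Using the first CONUS+ data, Chattaraj, Majumdar and Srivastava [1] constrained the weak mixing angle, neutrino electromagnetic properties and light mediators. They found their scalar limit to be stronger than all the laboratory and cosmological bounds they compared with, for masses above 6 MeV. Related analyses appeared in Refs. [2, 3]. CONUS+ Run 2 has since measured $0.92\pm0.14$ times the Standard Model (SM) rate [4], and the scalar limit has been updated accordingly [5, 6].

Scalar exchange converts $\nu_L$ into $\nu_R$, which suggests tests outside the laboratory. The closest work is that of Farzan, Lindner, Rodejohann and Xu [7]. They bounded the neutrino coupling using $\nu_L\bar\nu_L\to\nu_R\bar\nu_R$ in the early Universe and multiplied this by a neutron-scattering bound. In our mass range that combination is weaker than present CE$\nu$NS limits. They also estimated a band excluded by supernova cooling (see also Refs. [8, 9]). Other studies treat $\nu_R$ production in decays of thermalized particles [10], energy transfer to dark radiation through portals [11], and the effect of light mediators on $N_{\rm eff}$ [12, 13]. We use all of these mechanisms.

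In this paper we combine them into a bound on the product of couplings measured by CE$\nu$NS, with no assumption on their ratio. If the product is large enough to matter, at least one coupling is strong on cosmological time scales. The scalar is then tied either to the plasma or to the neutrinos, and in each case the kinetic equations can be bounded in closed form.

Section II presents the model and the reaction rates. Section III gives the observational input and solves the kinetic equations. Section IV compares the limits with earlier ones, and Sec. V concludes.

## II. Theoretical framework

### A. Scalar mediator in CE$\nu$NS

We take the scalar model of Ref. [1], with equal electron and quark couplings:

$$
\mathscr L\supset g\,\phi\,(\bar ee+\bar uu+\bar dd)+y\,\phi\sum_{i=1}^{n}\left(\bar\nu_{Ri}\nu_{Li}+{\rm h.c.}\right)-\tfrac12M^2\phi^2,\qquad g_\phi\equiv\sqrt{yg}. \tag{1}
$$

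Here $n=3$ is the flavor-universal case, while $n=1$ is the minimum needed for a reactor signal. The $\nu_R$ are stable, effectively massless and distinct from $\nu_L^c$. The widths are $\Gamma_e=g^2M(1-4m_e^2/M^2)^{3/2}/8\pi$ and $\Gamma_\nu=ny^2M/8\pi$.

With the hadronic inputs of Ref. [1], the nucleon coupling is about $19g$. The scalar charge of germanium is then $70g_\phi^2$ times its weak vector charge. The ratio of scalar to SM events at momentum transfer $q$ is

$$
\delta=\left[\frac{70\,g_\phi^2}{G_F(M^2+q^2)}\right]^2\frac{\bar\xi}{2(1-\bar\xi)}, \tag{2}
$$

where $\bar\xi$ is the flux average of $q^2/4E_\nu^2$. We estimate the Run 2 reach by setting $q\simeq12$ MeV, $\bar\xi\simeq0.8$ and $\delta\simeq0.15$. This estimate is used only for comparison.

### B. Production of right-handed neutrinos

Let $x=M/T$, and let $n_F$ and $n_B$ be the equilibrium Fermi and Bose distributions. We use tree-level rates and neglect thermal masses, which for electrons stay below $M/3$.

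**Decays of a thermal scalar.** The process $\phi\leftrightarrow\nu_R\bar\nu_L$ has $|\mathcal M|^2=y^2M^2$. If $\phi$ and $\nu_L$ are in equilibrium, a $\nu_R$ mode of momentum $k$ obeys $\dot f=\Gamma_R\,(n_F-f)$, with

$$
\Gamma_R=\frac{y^2M^2}{16\pi k^2}\int_{k+M^2/4k}^\infty\! dE\,\big[n_B(E)+n_F(E-k)\big]\ \ge\ \ln 2\,\frac{y^2M^2T}{16\pi k^2}\,e^{-M^2/4kT}. \tag{3}
$$

The inequality drops $n_B$ and uses $\ln(1+u)\ge u\ln2$ for $0\le u\le1$.

**Electron annihilation.** With Boltzmann statistics, the rate of $e^+e^-\to\phi$ per unit volume is

$$
\gamma_e=\frac{\Gamma_eM^2T}{2\pi^2}K_1(x),\qquad K_1(x)\ge\sqrt{\frac{\pi}{2x}}\,e^{-x}. \tag{4}
$$

**Pair production.** Each of the $n^2$ processes $\nu_{Li}\bar\nu_{Lj}\to\nu_{Ri}\bar\nu_{Rj}$ has $|\mathcal M|^2=y^4t^2/(t-M^2)^2$ [7]. Its Boltzmann rate is $\gamma_p=(T/32\pi^4)\int ds\,s^{3/2}\sigma K_1(\sqrt s/T)$. Integrating over $s$ at fixed $v=\sqrt{-t}/T$ gives

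$$
\gamma_p=\frac{y^4T^4}{128\pi^5}\int_0^\infty\frac{v^3K_0(v)\,dv}{(v+x^2/v)^2}\ \ge\ \frac{y^4T^4}{128\pi^5}\,\frac{256}{\pi^2(9+x^2)^2}. \tag{5}
$$

The last step is Jensen's inequality with weight $v^3K_0$. It uses $\int_0^\infty v^jK_0\,dv=\pi/2,\ 4,\ 9\pi/2$ for $j=2,3,4$.

**Quantum statistics.** Fermi statistics multiplies each Boltzmann rate by $\langle\prod_i(1+u_i)^{-1}\rangle$. Here $u_i=e^{-E_i/T}$, and $i$ runs over the external fermions. By Jensen's inequality this factor is at least $\prod_i(1+\langle u_i\rangle)^{-1}$.

In annihilation, each energy is distributed as $e^{-E/T}$ times a nondecreasing function, so $\langle u_i\rangle\le1/2$. In pair production $s\sigma$ increases with $s$. The distribution is therefore $Ee^{-E/T}$ times a nondecreasing function, and $\langle u_i\rangle\le1/4$.

The two factors are thus at least $(2/3)^2$ and $(4/5)^4$. We replace both by $2/5$, which also covers the electron mass in $\Gamma_e$ for $M\ge6$ MeV. Bose enhancement is dropped.

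## III. Data analysis

### A. Cosmological input

Primordial abundances, the cosmic microwave background and baryon acoustic oscillations give $N_{\rm eff}=2.990\pm0.070$ [14]. We require $N_{\rm eff}<3.2$.

We assume standard radiation domination below a temperature $T_0$. At $T_0$ the $\phi$ and $\nu_R$ populations may be anywhere between zero and equilibrium. The SM plasma is treated as a heat bath that includes $\nu_L$ down to $T_1=3$ MeV, where the weak interactions decouple instantaneously. Our main choice is $T_0=10$ MeV, and the resulting limits also hold for any hotter start.

From now on $T$ denotes $T_0a_0/a$, with $a$ the scale factor. The true temperature is higher by a factor between 1 and $(g_{*0}/10.75)^{1/3}$, where $g_{*0}$ bounds the entropy degrees of freedom at $T_0$, including $\phi$. Using $T$ therefore underestimates both the production rates and the energy per particle.

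We take $g_{*0}=11.8$ for $T_0=10$ MeV and $g_{*0}=16$ for $T_0=50$ MeV [15]. Allowing for $\phi$ and one extra neutrino species, the Hubble rate obeys $H\le hT^2/M_{\rm Pl}$, with $h=6.3$ and $7.7$ respectively and $M_{\rm Pl}=1.22\times10^{22}$ MeV. Hence

$$
dt\ge\frac{R}{M}\,x\,dx,\qquad R=\frac{M_{\rm Pl}}{hM}. \tag{6}
$$

We count production only between $x_0=M/T_0$ and $x_1=\min(M/T_1,14)$.

Let $r$ be the resulting $\nu_R$ energy density in units of one thermal neutrino species at temperature $T$. Entropy release before $T_1$ dilutes it by a factor no smaller than $D=(10.75/g_{*0})^{4/3}$.

After $T_1$, heat flowing from the plasma to the neutrinos only raises $N_{\rm eff}$. A reverse flow requires a nearly thermal $\nu_R$ population, which is itself excluded. In the worst case, the remaining scalars give all their entropy to the photons. Therefore

$$
N_{\rm eff}\ge d\,(3+Dr),\qquad d=\left(1+\frac{\sigma_\phi}{5.5}\right)^{-4/3},\qquad \sigma_\phi=\frac{45x^3}{4\pi^4}\sum_{j\ge1}\frac{K_3(jx)}{j}\bigg|_{x=M/T_1}. \tag{7}
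$$

We find $d=0.869$, $0.927$ and $0.999$ for $M=6$, 10 and 30 MeV. Allowed points must satisfy

$$
r<r_*=(3.2/d-3)/D. \tag{8}
$$

Since $r_*<1$ throughout, one extra species in $H$ is sufficient.

### B. Laboratory input

We need one upper bound $g<g_{\rm lab}$ that does not depend on how $\phi$ decays. For $M\le30$ MeV we use the electron anomalous magnetic moment,

$$
\Delta a_e\simeq\frac{g^2m_e^2}{8\pi^2M^2}\left(\ln\frac{M^2}{m_e^2}-\frac76\right)<10^{-12}. \tag{9}
$$

The measured deviation is $(3.4\pm1.6)\times10^{-13}$ with the rubidium value of $\alpha$, and negative with the cesium value [16]. Equation (9) thus leaves a margin for two-loop terms.

At larger masses hadronic two-loop terms become important, so we use a tree-level bound instead. Scalar exchange shifts the $S$ levels of hydrogen by $-gg_p|\psi(0)|^2/M^2$, with $g_p\simeq19g$. This has the same form as the finite-size shift $(2\pi\alpha/3)r_p^2|\psi(0)|^2$. Muonic hydrogen is unaffected by Eq. (1).

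The two measured radii are $0.8406(15)$ fm [17] and $0.84060(39)$ fm [18]. They give $|\Delta r_p^2|<0.0052~{\rm fm}^2$ at $2\sigma$, and hence

$$
g<1.1\times10^{-5}\,M/{\rm MeV}. \tag{10}
$$

### C. Solution of the kinetic equations

Suppose that $g_\phi$ exceeds the limit to be derived. Since $yg=g_\phi^2$, exactly one of three cases holds. The rate comparisons below use the smallest limits in Table II and only improve for larger $g_\phi$. Processes that we omit drive the underpopulated $\nu_R$ further toward equilibrium.

**(i) Both couplings are at least $g_\phi/10$.** At $x=\max(x_0,2)$, both $\Gamma_R(3T)$ and $\tfrac25\gamma_e/(2T^3/\pi^2)$ exceed $100H$. The chain $e^+e^-\leftrightarrow\phi\leftrightarrow\nu_R\bar\nu_L$ is then in equilibrium. This gives $r\simeq n>r_*$, so the case is excluded.

**(ii) $y<g_\phi/10$, so that $g>10g_\phi$.** Now $\Gamma_e>10^3\,\Gamma_\nu$ and $\Gamma_e>10^6H$. The scalar is held in equilibrium by the plasma, and Eq. (3) applies to each mode. Setting $\kappa=k/T$ and using Eq. (6) with $\ln2>2/3$, we obtain

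$$
f(\kappa)\ge n_F(\kappa)\left[1-e^{-y^2RJ(\kappa)/24\pi}\right],\qquad J(\kappa)=\frac1{\kappa^2}\int_{x_0}^{x_1}x^2e^{-x^2/4\kappa}\,dx. \tag{11}
$$

We keep only the modes in an interval $[\kappa_1,\kappa_2]$, which carry the energy fraction

$$
w=\frac{120}{7\pi^4}\int_{\kappa_1}^{\kappa_2}\frac{\kappa^3\,d\kappa}{e^\kappa+1}.
$$

The integrand of $J$ is jointly log-concave in $\ln x$ and $\ln\kappa$. By Prékopa's theorem, $J$ is log-concave in $\ln\kappa$, so its minimum $J_{\min}$ is attained at an endpoint. Thus $r\ge nw\,(1-e^{-y^2RJ_{\min}/24\pi})$, and Eq. (8) requires

$$
y<y_d,\qquad y_d^2=-\frac{24\pi}{RJ_{\min}}\ln\left(1-\frac{r_*}{nw}\right). \tag{12}
$$

In this case $g_\phi^2<y_d\,g_{\rm lab}$.

**(iii) $g<g_\phi/10$, so that $y>10g_\phi$.** Here the plasma need not thermalize the scalar. However, $\Gamma_R(3T)>40H$ over the whole interval $[x_0,x_1]$, and typically $\Gamma_R>10^4H$. Decays and inverse decays on the $\nu_L$ bath therefore give $\phi$ and $\nu_R$ thermal spectra with a common fugacity $z$:

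$$
f_R=\frac{z}{e^{k/T}+z},\qquad f_\phi=\frac{z}{e^{E/T}-z}.
$$

These fast reactions conserve the total density $N$ of $\phi$, $\nu_R$ and $\bar\nu_R$. Electron annihilation adds one such particle, and pair production adds two. Including the inverse processes, for $z\le1$,

$$
\frac1{a^3}\frac{d(a^3N)}{dt}\ge\frac25\left[(1-z)\gamma_e+2n^2(1-z^2)\gamma_p\right]\ge\frac25(1-z)\left(\gamma_e+2n^2\gamma_p\right). \tag{13}
$$

At fixed $z$, the quantity $a^3N$ decreases with time, because $\phi$ becomes nonrelativistic. The left side is therefore at most $\dot z\,\partial N/\partial z$. Since $\partial f_R/\partial z\le e^{-k/T}$ and $\partial f_\phi/\partial z\le n_B(1+n_B)$,

$$
\frac{\partial N}{\partial z}\le(n+c)\,\frac{2T^3}{\pi^2},\qquad c=\frac{x_0^2}{4}\sum_{j\ge1}K_2(jx_0). \tag{14}
$$

Integrating with Eqs. (4)–(6) gives $z\ge1-e^{-\tau}$, where

$$
\tau=\frac{R}{n+c}\left[\frac{g^2I_e}{80\pi}+\frac{n^2y^4I_p}{320\pi^3}\right], \tag{15}
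$$

$$
I_e=\sqrt{\frac\pi2}\int_{x_0}^{x_1}x^{5/2}e^{-x}\,dx,\qquad I_p=\frac{128}{9\pi^2}\left[\frac{x}{9+x^2}+\frac13\arctan\frac x3\right]_{x_0}^{x_1}.
$$

Because $f_R\ge z\,n_F$, we have $r\ge nz$. With $W=-(n+c)\ln(1-r_*/n)$, Eq. (8) becomes

$$
\frac{g^2}{g_a^2}+\frac{y^4}{y_p^4}<1,\qquad g_a^2=\frac{80\pi W}{RI_e},\qquad y_p^4=\frac{320\pi^3W}{n^2RI_p}. \tag{16}
$$

The product $yg$ is largest when the two terms equal $2/3$ and $1/3$. This gives $g_\phi^2<\sqrt{2/3}\;3^{-1/4}g_ay_p\simeq0.62\,g_ay_p$.

Table I collects the inputs. All entries were evaluated by hand from the closed forms above.

**Table I.** Inputs to Eqs. (12) and (16). Masses and temperatures are in MeV.

| $M$ | $T_0$ | $[x_0,x_1]$ | $r_*$ | $R/10^{19}$ | $[\kappa_1,\kappa_2]$ | $w$ | $J_{\min}$ | $c$ | $I_e$ | $I_p$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 6 | 10 | [0.6, 2] | 0.78 | 32.3 | [1, 7] | 0.900 | 0.0485 | 0.62 | 0.879 | 0.317 |
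| 10 | 10 | [1, 10/3] | 0.52 | 19.4 | [1, 6] | 0.826 | 0.252 | 0.50 | 2.06 | 0.343 |
| 30 | 10 | [3, 10] | 0.23 | 6.46 | [2, 8] | 0.833 | 1.00 | 0.15 | 2.22 | 0.129 |
| 100 | 10 | [10, 14] | 0.23 | 1.94 | [4, 12] | 0.452 | 0.0103 | 0.01 | 0.0223 | 0.00481 |
| 100 | 50 | [2, 14] | 0.34 | 1.58 | [1, 7] | 0.900 | 1.28 | 0.28 | 3.25 | 0.247 |

## IV. Results

Combining the three cases, every allowed point satisfies

$$
\boxed{\,g_\phi^2<\max\left(0.62\,g_ay_p,\ \ y_d\,g_{\rm lab}\right)\,} \tag{17}
$$

for any ratio $y/g$. If $y\ge g$, case (ii) cannot occur. The first entry alone then applies, and no laboratory input is needed. Table II gives the values.

**Table II.** Thresholds and upper limits for $n=3$, with $n=1$ in parentheses, rounded upward. The last three columns give $g_\phi$ in units of $10^{-7}$. The Run 2 reach is the estimate from Eq. (2).

| $M$ | $T_0$ | $g_{\rm lab}/10^{-4}$ | $y_d/10^{-9}$ | $g_a/10^{-9}$ | $y_p/10^{-4}$ | Limit for $y\ge g$ | **Limit for any ratio** | Run 2 reach |
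|---|---|---|---|---|---|---|---|---|
| 6 | 10 | 0.54 | 1.3 (3.2) | 0.99 (1.5) | 0.59 (1.3) | 1.9 (3.4) | **2.7 (4.2)** | 30 |
| 10 | 10 | 0.80 | 0.61 (1.3) | 0.65 (0.84) | 0.58 (1.2) | 1.6 (2.5) | **2.2 (3.2)** | 33 |
| 30 | 10 | 2.0 | 0.34 (0.62) | 0.67 (0.73) | 0.76 (1.4) | 1.8 (2.5) | **2.6 (3.6)** | 70 |
| 100 | 10 | 11 | 8.4 (17) | 12 (13) | 2.4 (4.1) | 14 (18) | **31 (43)** | 220 |
| 100 | 50 | 11 | 0.71 (1.4) | 1.4 (1.7) | 1.1 (2.0) | 3.0 (4.4) | **8.9 (13)** | 220 |

We first compare with scattering experiments. The limit on $g_\phi$ improves on the Run 2 reach by a factor of about 7–27 for three flavors, and 5–19 for one flavor. This conclusion does not depend on the accuracy of our reach estimate. At the limits in Table II, Eq. (2) gives a scalar signal below $3\times10^{-4}$ of the SM rate, while the Run 2 uncertainty is 14%.

We next turn to the cosmological bound of Ref. [7]. At $M=10$ MeV it reads $y<7\times10^{-5}$, consistent in size with our $y_p$. Combined with $g_{\rm lab}$, it gives only $g_\phi\lesssim7\times10^{-5}$. Our gain comes from the fact that the smaller of the two couplings must be of order $10^{-9}$ or below.

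Finally, we consider supernova cooling. The order-of-magnitude criterion of Ref. [7], evaluated at $E_\nu=30$ MeV and a density of $10^{14}~{\rm g/cm^3}$, excludes a band of couplings. Its lower edge is $g_\phi\approx3\times10^{-7}$ at 6–10 MeV, $4\times10^{-7}$ at 30 MeV and $8\times10^{-7}$ at 100 MeV. Where this estimate applies, it is comparable to our limits, and at 100 MeV with $T_0=10$ MeV it is stronger.

The supernova estimate, however, assumes that $\nu_R$ scatters only on nucleons, so it is not a bound on the product for all ratios. For $M=30$ MeV, $T=30$ MeV and $k=90$ MeV, Eq. (3) gives a mean free path of about $5\times10^{-12}\,{\rm m}/y^2$ for resonant scattering on neutrinos. The $\nu_R$ are therefore trapped for $y\gtrsim10^{-6}$. Similar trapping has been studied for neutrinophilic dark matter [19].

As an example, take $M=30$ MeV, $y=3\times10^{-5}$ and $g=3\times10^{-8}$. This point lies below the CE$\nu$NS reach and below the cosmological bound of Ref. [7]. Its $\nu_R$ mean free path in a supernova is a few millimeters. The scalar decays promptly to neutrinos, so it also evades searches for visible decays. Yet the left side of Eq. (16) exceeds $10^3$, and the point is excluded.

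## V. Conclusions

We have bounded the coupling product of the scalar mediator of Ref. [1] for masses between 6 and 100 MeV, for every ratio of its neutrino and matter couplings. To our knowledge, Eq. (17) is the strongest such limit. It improves on CONUS+ Run 2 by roughly an order of magnitude in $g_\phi$, or by three to five orders of magnitude in event rate. It also closes the region that resonant trapping leaves open in supernovae.

The result is cosmological and does not replace the laboratory limit. It does not apply if $\nu_R$ is identified with $\nu_L^c$, if the scalar has no electron coupling, or if the standard expansion began well below 10 MeV. It leaves the other constraints of Ref. [1] unchanged. A scalar signal in this mass range at a forthcoming CE$\nu$NS experiment would therefore require physics beyond Eq. (1), or a nonstandard thermal history.
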